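# Improving elements are uncontentious: a proof by swapping two coins

Claude

*Autonomous unpublished manuscript*

**Abstract.** Sample each element of a weighted matroid independently with probability $p$, and let $R$ be the set of elements that improve the optimum of the sample. Dughmi proved that one can select an independent subset of $R$ that contains each element, given that it lies in $R$, with probability at least $p$. His proof uses linear programming duality, a reduction to rank inequalities, and three lemmas. We give a direct proof with one short lemma, which uses the matroid exchange property once. The selection rule is explicit and achieves probability exactly $p$.

## 1. The theorem and its history

Let $M$ be a matroid on a finite set $E$ with weights $w\ge 0$. As in [2], the weights are distinct, or ties are broken by a fixed order. Write $\operatorname{rank}_w(X)$ for the maximum weight of an independent subset of $X$. We abbreviate $X\cup\{i\}$ and $X\setminus\{i\}$ to $X+i$ and $X-i$.

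A *$p$-sample* is a random set that contains each element of $E$ independently with probability $p$. The *improving elements* of a set $S$, introduced by Karger [5], are

$$R(S)=\{i\in E:\operatorname{rank}_w(S+i)>\operatorname{rank}_w(S)\}.$$

A *contention resolution map* is a randomized map $\phi$ that sends each $A\subseteq E$ to an independent subset of $A$. A random set $R$ is *$\alpha$-uncontentious* if some such map satisfies

$$\Pr[i\in\phi(R)]\ge \tfrac1\alpha\Pr[i\in R]\qquad\text{for all } i\in E.$$

We prove the main technical theorem of Dughmi's paper [2, Theorem 5.3], in the following exact form.

> **Theorem 1.** Let $0<p<1$, let $S$ be a $p$-sample, and let $R=R(S)$. There is a contention resolution map $\phi$ such that
> $$\Pr[i\in\phi(R)]=p\,\Pr[i\in R]\qquad\text{for all } i\in E.$$
> In particular, $R$ is $\frac1p$-uncontentious.

**The previous proof.** The only earlier proof I know is Dughmi's. It has three stages.

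1. Linear programming duality, following Chekuri, Vondrák and Zenklusen [1], reduces the existence of $\phi$ to one inequality for each auxiliary weight vector.
2. The greedy algorithm and summation by parts reduce these to one inequality for each $F\subseteq E$.
3. Three lemmas, two by conditioning and one by induction, prove the three steps of
$$\mathbb E\operatorname{rank}(R\cap F)\ \ge\ (1-p)\,\mathbb E|F\cap \mathrm{OPT}(S\cup F)|\ \ge\ (1-p)\,\mathbb E|F\cap \mathrm{OPT}(S)|\ \ge\ p\,\mathbb E|R\cap F|.$$

Here $\mathrm{OPT}$ denotes the maximum-weight independent subset. The sequel [3] uses the theorem to show that the matroid secretary problem is equivalent to random-order contention resolution. Zhao [8] constructs schemes for general correlated distributions, but takes uncontentiousness as a hypothesis.

**What is new.** We replace all three stages by one observation: two suitably chosen coins of the sample can be swapped without changing its distribution, and with $R$ changing at only one element. The proof needs no duality, no rank inequalities and no result from [2]. It also describes the map explicitly, where [2] obtains it as a solution of an exponentially large linear program.

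Section 2 is the complete proof. Section 3 contains remarks. Section 4, which is independent of the rest, gives a short new proof of the characterization of uncontentious distributions [2, Theorem 3.6].

**Related ideas.** Uncovering sample coins in weight order is the method of the sampling lemma of Karger, Klein and Tarjan [6]. The recent solutions of the matroid secretary conjecture by Singla [7] and Abdi et al. [9] update a sample while preserving its distribution, and keep the output inside its greedy solution. Our proof has the same pattern, but a different update and invariant. Their exchange partner is the element displaced from the greedy solution. Our partner is located before its coin is seen, and the update preserves the improving status of every other element. The guarantees in those papers concern the optimum, rather than each element that improves a sample.

## 2. Proof of Theorem 1

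An element of weight zero is never improving and has no effect on the others, so delete it. Number the elements $1,\dots,n$ in order of decreasing weight. For $X\subseteq E$, let $X_{<k}=\{x\in X:x<k\}$, and define $X_{\le k}$ likewise. Call the indicator of $k\in X$ *coin $k$* of $X$.

Let $\operatorname{cl}$ denote span in $M$. We use the exchange property in its usual form:

$$j\in \operatorname{cl}(Z+i)\setminus\operatorname{cl}(Z)\quad\Longrightarrow\quad \operatorname{cl}(Z+i)=\operatorname{cl}(Z+j).$$

An element improves $X$ exactly when it is outside $X$ and is not spanned by the heavier elements of $X$. This standard description is one of the equivalent definitions in [2]. We can therefore write

$$R(X)=\{k: k\notin\operatorname{cl}(X_{\le k})\},\qquad\text{and we define}\qquad G(X)=\{k\in X: k\notin\operatorname{cl}(X_{<k})\}.$$

The greedy set $G(X)$ is independent, since none of its elements is spanned by its predecessors.

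> **Step $i$, applied to a set $X$.** Put $Y=X-i$. The *partner* of $i$ is the least $j>i$ such that
> $$j\in\operatorname{cl}(Y_{<j}+i)\setminus\operatorname{cl}(Y_{<j}).$$
> Swap coins $i$ and $j$ of $X$. If there is no partner, toss coin $i$ afresh with bias $p$.

In words, the partner is the first later element for which coin $i$ decides whether the heavier sampled elements span it.

**Swap Lemma.** *Suppose that step $i$ turns $X$ into $X'$.*

*(a) We have $X'_{<i}=X_{<i}$ and $R(X')-i=R(X)-i$.*

*(b) If $X$ is a $p$-sample, then so is $X'$, and $\Pr[i\in X'\mid X_{\le i}]=p$.*

*Proof.* (a) Coins before $i$ are untouched, so $R$ is unchanged before $i$. Now let $k>i$.

Suppose first that $k$ precedes the partner, or that there is no partner. Then coin $k$ is untouched. Also $k$ fails the partner test, so it is spanned by both or neither of $Y_{<k}$ and $Y_{<k}+i$. Each of $X_{<k}$ and $X'_{<k}$ is one of these two sets. Hence $k\in R(X)$ if and only if $k\in R(X')$.

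Suppose instead that $k\ge j$, where $j$ is the partner. If coins $i$ and $j$ are equal, then $X'=X$. Otherwise $X_{\le j}$ and $X'_{\le j}$ are $Y_{<j}+i$ and $Y_{<j}+j$, in some order. These have the same span by the exchange property. Later coins are untouched, so $X_{\le k}$ and $X'_{\le k}$ have the same span too. Again $k\in R(X)$ if and only if $k\in R(X')$.

(b) Look for the partner by uncovering the coins from left to right, skipping coin $i$. The test for $j$ reads only $Y_{<j}$, so when a partner $j$ is found, coins $i$ and $j$ are both still covered. Given the uncovered coins, the covered ones are independent with bias $p$. Swapping two of them, or tossing coin $i$ afresh, preserves this conditional distribution. So $X'$ is a $p$-sample.

The new coin $i$ is either the covered coin $j$ or a fresh toss. It therefore has bias $p$ even given the uncovered coins and the old coin $i$, which together determine $X_{\le i}$. ∎

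**Proof of Theorem 1.** Let $S^0=S$. For $i=1,\dots,n$, obtain $S^i$ from $S^{i-1}$ by step $i$. Select

$$I=R(S)\cap G(S^n),$$

which is an independent subset of $R(S)$.

Fix $i$. By (a), the steps before step $i$ do not change whether $i$ is improving, and the steps after it do not change coins $1,\dots,i$. Thus

$$i\in R(S)\iff i\in R(S^{i-1}),\qquad\qquad i\in G(S^n)\iff i\in G(S^i).$$

If $i\in R(S^{i-1})$, then $i$ is not spanned by $S^{i-1}_{<i}=S^i_{<i}$, so $i\in G(S^i)$ exactly when $i\in S^i$. By (b), $S^{i-1}$ is a $p$-sample. The event $i\in R(S^{i-1})$ depends only on $S^{i-1}_{\le i}$, so (b) gives

$$\Pr[i\in I]=\Pr[i\in R(S^{i-1})\text{ and } i\in S^i]=p\,\Pr[i\in R(S^{i-1})]=p\,\Pr[i\in R(S)].$$

Finally, let $\phi(A)$ have the conditional distribution of $I$ given $R(S)=A$, and put $\phi(A)=\emptyset$ if that event has probability zero. Then $(R,\phi(R))$ has the same distribution as $(R,I)$. ∎

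## 3. Remarks

**Rank one.** Take the uniform matroid of rank one, and suppose that the first sampled element is $k+1\ge2$. Then $R=\{1,\dots,k\}$. Each of steps $1,\dots,k-1$ swaps two zeros, and step $k$ moves the first one from position $k+1$ to position $k$. So $I=\{k\}$. The construction thus generalizes the rank-one rule of [2], "select the lightest improving element".

The same matroid shows that the constant cannot be improved. Here $\Pr[k\in R]=(1-p)^k$, and at most one element can be selected. If $R$ is $\alpha$-uncontentious, then

$$\sum_{k=1}^n(1-p)^k\le\alpha\Pr[R\ne\emptyset]=\alpha(1-p).$$

Hence $\alpha\ge(1-(1-p)^n)/p$, which tends to $1/p$.

**Computing the map.** Given $S$, the construction takes $O(n^2)$ span tests. If only $A=R(S)$ is given, first draw a new sample $X$ by scanning $k=1,\dots,n$:

- if $k\in\operatorname{cl}(X_{<k})$, toss coin $k$ with bias $p$;
- otherwise, put $k$ in $X$ exactly when $k\notin A$.

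Coins of the first kind affect no prefix span, and coins of the second kind are forced by the condition $R(X)=A$. By induction on $k$, this condition determines all prefix spans, fixes the coins of the second kind, and leaves the others free. So $X$ has the distribution of $S$ given $R(S)=A$. Running the $n$ steps from $X$ samples $\phi(A)$ exactly, with $O(n^2)$ span tests in total.

## 4. The characterization without duality

The first two stages of Dughmi's proof establish a characterization of independent interest. Theorem 1 no longer needs it, but it too follows from a single exchange. The least-squares device below is familiar from Fujishige's work on polymatroid bases [4].

> **Theorem 2** ([2, Theorem 3.6]). For any random set $R\subseteq E$ and any $\alpha\ge1$, the following are equivalent.
>
> (a) $R$ is $\alpha$-uncontentious.
>
> (b) $\mathbb E\sum_{i\in R}v_i\le\alpha\,\mathbb E\operatorname{rank}_v(R)$ for every $v\in\mathbb R_+^E$.
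>
> (c) $\mathbb E|R\cap F|\le\alpha\,\mathbb E\operatorname{rank}(R\cap F)$ for every $F\subseteq E$.

*Proof.* Statement (a) implies (b) because $\phi(R)$ has $v$-weight at most $\operatorname{rank}_v(R)$. Taking $v=\mathbf 1_F$ in (b) gives (c).

Assume (c). For a contention resolution map $\phi$, define the deficits

$$d_i=\max\{0,\ \tfrac1\alpha\Pr[i\in R]-\Pr[i\in\phi(R)]\}.$$

The maps form a finite product of simplices, so some $\phi$ minimizes $\sum_i d_i^2$. Suppose that $F=\{i:d_i>0\}$ is nonempty. Then

$$\mathbb E|\phi(R)\cap F|<\tfrac1\alpha\,\mathbb E|R\cap F|\le\mathbb E\operatorname{rank}(R\cap F).$$

So some outcome $(R,\phi(R))=(A,I)$ of positive probability has $|I\cap F|<\operatorname{rank}(A\cap F)$. Choose $i\in(A\cap F)\setminus I$ with $(I\cap F)+i$ independent, and extend this set to a basis $J$ of $I+i$. Since $|J|\ge|I|$, passing from $I$ to $J$ gains $i$ and loses at most one element, which lies outside $F$.

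Move a small probability $\varepsilon$, with $0<\varepsilon<d_i$, from the outcome $(A,I)$ to $(A,J)$. The deficit of $i$ falls by $\varepsilon$. At most one other deficit rises, from $0$ to at most $\varepsilon$. The sum of squares changes by at most $-2\varepsilon d_i+2\varepsilon^2<0$, a contradiction. Hence $F$ is empty, which is (a). ∎
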